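# A short proof of consistency and asymptotic normality for periodic queues with unobserved balking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodas, Mandjes and Ravner state that the maximum likelihood estimator in the periodic $M_t/G/s+H$ queue with unobserved balking is strongly consistent and asymptotically normal. We give a short proof in three steps: a pathwise comparison with an $M/G/1$ queue, the inequality $\log y\le2(\sqrt y-1)$, and a first-order expansion of the square root of the intensity. The original proof uses three conditions missing from its list of hypotheses. We make them explicit and show by counterexamples that the printed statement is false without them. Separately, we find the exact stability condition, which confirms a conjecture of the same authors.

## 1. The theorem and what is new

### 1.1 Model

A first-come-first-served queue with $s$ servers starts empty. Potential customers arrive as a Poisson process with 1-periodic rate $\lambda_\alpha(t)$. They have i.i.d. service times $B$, with $0<\mathbb EB<\infty$, and i.i.d. patience levels $Y\in[0,\infty]$, with $\mathbb P(Y\ge v)=\bar H_\theta(v)$. These three inputs are independent.

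Give each server its own workload, which decreases at unit speed until it reaches zero. Let $V_t$ be the smallest workload (the virtual waiting time) and $D_t$ the largest. A customer arriving at time $t$ joins if $Y\ge V_{t-}$, and then adds $B$ to a smallest workload. The other customers are not observed.

The parameter is $\mu=(\alpha,\theta)\in\Theta\subset\mathbb R^d$, with true value $\mu_0$. Let $T_1<T_2<\cdots$ be the joining times and $N$ their counting process. Put
$$X_t=(t\bmod 1,\,V_{t-}),\qquad f_\mu(u,v)=\lambda_\alpha(u)\bar H_\theta(v),\qquad f_0=f_{\mu_0}.$$
The log-likelihood of Bodas, Mandjes and Ravner [6] is
$$\ell_n(\mu)=\int_0^{T_n}\log f_\mu(X_t)\,dN_t-\int_0^{T_n}f_\mu(X_t)\,dt, \tag{1}$$
and $\hat\mu_n$ is any measurable maximizer. Let $R$ be the first positive integer time at which the system is empty, and let $C=N_R$. Let $q(\mu)$ be (1) with $R$ in place of $T_n$. Gradients are taken in the parameter, and $c$ denotes a positive constant that may change from line to line.

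### 1.2 Previous results

Inoue, Ravner and Mandjes [10] treated a constant arrival rate. For a periodic rate, [6] lists the following hypotheses.

- **(A1)** $\Theta$ is compact and convex, with $\mu_0$ in its interior.
- **(A2)** $0<\lambda_{\min}\le\lambda_\alpha(t)\le\lambda_{\max}<\infty$.
- **(A3), (A5)** $\lambda_\alpha(t)$ and $\bar H_\theta(v)$ are Lipschitz in the parameter, uniformly in $t$ and $v$.
- **(A4)** $\lambda_{\max}\,\mathbb EB\,\mathbb P(Y=\infty)<1$.
- **(A6)** $|\log\bar H_\theta(v)-\log\bar H_{\theta'}(v)|\le c(1+v)|\theta-\theta'|$.
- **(A7)** $|\log\bar H_\theta(v)|\le c(1+v)$.
- **(A8), (A9)** $\lambda_\alpha(t)$ is $C^1$ in $\alpha$, and $\bar H_\theta(v)$ is $C^2$ in $\theta$.
- **(A10)** $\mathbb E\nabla^2q(\mu_0)$ is invertible.

Theorem 3.1 of [6] asserts that $\hat\mu_n\to\mu_0$ a.s. under (A1)–(A6). Theorem 3.2 asserts that, under (A1)–(A10),
$$\sqrt n(\hat\mu_n-\mu_0)\Rightarrow\mathcal N\big(0,\ \mathbb EC\,[-\mathbb E\nabla^2q(\mu_0)]^{-1}\big). \tag{2}$$

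The argument in [6] is the only one I know for this result. It relies on three unlisted conditions. It assumes that the parametrization is injective, it quotes the information identity, and it applies a pointwise law of large numbers for the Hessian at a random parameter value. The usual justification of the last step is an integrable bound on the second derivatives near $\mu_0$. We use these conditions in the following forms.

- **(U1)** If $\lambda_\alpha=\lambda_{\alpha_0}$ a.e., and $\bar H_\theta=\bar H_{\theta_0}$ a.e. on $\{\bar H_{\theta_0}>0\}$, then $\mu=\mu_0$.
- **(U2)** $-\mathbb E\nabla^2q(\mu_0)=\operatorname{Var}\nabla q(\mu_0)$.
- **(U3)** Either $\mathbb E\int_0^R\sup_{|\theta-\theta_0|\le\varepsilon}\|\nabla^2\bar H_\theta(V_t)\|\,dt<\infty$ for some $\varepsilon>0$, or $\mathbb EB^2<\infty$.

Under (A6) all the $\bar H_\theta$ have the same zero set, so (U1) follows from injectivity. **If any one of (U1)–(U3) is omitted, (2) can fail** (Section 5.1).

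### 1.3 Results

**Theorem 1.** Assume (A1), (A2), (A4), (U1), and that $f_\mu(x)$ is continuous in $\mu$ for each $x$.

**(a)** $\hat\mu_n\to\mu_0$ almost surely.

**(b)** Suppose also that each $f_\mu(x)$ is positive and $C^1$ in $\mu$ on a fixed neighbourhood $O$ of $\mu_0$, and that
$$\mathbb E\int_0^R\sup_{\mu\in O}\frac{|\nabla f_\mu|^2}{f_\mu}(X_t)\,dt<\infty. \tag{D}$$
If the Fisher information $I=\operatorname{Var}\nabla q(\mu_0)$ is invertible, then
$$\sqrt n(\hat\mu_n-\mu_0)\Rightarrow\mathcal N(0,\ \mathbb EC\;I^{-1}).$$

**Corollary 2 (Theorems 3.1 and 3.2 of [6]).** Under (A1)–(A6) and (U1), $\hat\mu_n\to\mu_0$ a.s. Under (A1)–(A10) and (U1)–(U3), (2) holds.

The main contribution is the shorter proof in Sections 3 and 4.

| In [6] | Here |
|---|---|
| A Lyapunov analysis in $\mathbb R^s$, two recurrence theorems and two further cycle estimates (Appendix A) | One pathwise inequality and the compensation formula |
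| Decomposition of the likelihood into cycle likelihoods (Section 4) | Not needed |
| A five-term Lipschitz estimate and a uniform law of large numbers (Section 5.3, Appendix B) | $\log y\le2(\sqrt y-1)$ and compactness |
| Differentiation under the expectation and a limit for the Hessian (Section 5.4, Appendix B) | One expansion, using first derivatives only |

Theorem 1 also needs less. Consistency requires no Lipschitz or logarithmic bounds, and normality requires no second derivatives. The counterexamples and the stability criterion in Section 5 are additional results and are not used in the proof.

**Credit for the methods.** The regeneration times are those of [6]. Bounding a workload by $Y+B$ appears in Moyal [13]. The covering argument is Wald's [17], and the square-root expansion is Le Cam's [11]; see also [16, Chapters 5 and 7]. Martingale methods for point-process likelihoods are classical [1, 14], and [10] uses a martingale central limit theorem. Inequality (3) below is a continuous-time form of one of Bercu and Touati [4]. Obtaining uniformity from a Sobolev inequality is a familiar device; see, for example, [8].

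## 2. Textbook tools

Besides the strong law and the elementary renewal theorem, we use four facts. Inside integrals over time, functions of $x$ are evaluated at $X_t$. In the filtration generated by the arrivals and their marks, $N$ has predictable intensity $f_0(X_t)$. Write $d\Lambda=f_0(X_t)\,dt$ and $M=N-\Lambda$.

**(T1) Pollaczek–Khinchine** [2]. Consider an initially empty $M/G/1$ queue with arrival rate $\lambda$, service time $S$ and load $\rho=\lambda\mathbb ES<1$. Its workload $U_t$ is stochastically below the stationary workload. Hence
$$\mathbb P(U_t=0)\ge1-\rho,\qquad \mathbb EU_t\le\frac{\lambda\mathbb ES^2}{2(1-\rho)}.$$

**(T2) Compensation and the exponential supermartingale** [7]. Let $\tau$ be a finite stopping time. If $g\ge0$, then $\mathbb E\int_0^\tau g\,dN=\mathbb E\int_0^\tau g\,d\Lambda$. If $g>-1$ is a.s. locally $\Lambda$-integrable, then
$$\mathbb E\exp\Big(\int_0^\tau\log(1+g)\,dN-\int_0^\tau g\,d\Lambda\Big)\le1.$$
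We have $\log(1+x+x^2/2)\ge x-x^2/2$, because the difference vanishes at $0$ and its derivative has the sign of $x$. So for locally square-integrable $\varphi$, the choice $g=\varphi+\varphi^2/2$ gives
$$\mathbb E\exp\Big(\int_0^\tau\varphi\,dM-\tfrac12\int_0^\tau\varphi^2\,d(N+\Lambda)\Big)\le1. \tag{3}$$

**(T3) Martingale central limit theorem** [1, Theorem II.5.1]. Suppose that $T_n/n$ tends to a finite constant and that, in probability,
$$\frac1n\int_0^{T_n}zz^\top d\Lambda\to J,\qquad \frac1n\int_0^{T_n}|z|^2\mathbf 1_{\{|z|>\delta\sqrt n\}}\,d\Lambda\to0\quad\text{for all }\delta>0,$$
where $J$ is constant. Then $n^{-1/2}\int_0^{T_n}z\,dM\Rightarrow\mathcal N(0,J)$. (Apply the cited theorem to $n^{-1/2}\int_0^{nt\wedge T_n}z\,dM$ at a fixed $t>\lim T_n/n$.)

**(T4) Morrey's inequality** [9, §4.5.3]. Let $p=d+1$. If $F$ is $C^1$ on the ball $\{|y|\le|h|\}\subset\mathbb R^d$, then
$$|F(h)-F(0)|^p\le c_d\,|h|\int_{|y|\le|h|}|\nabla F(y)|^p\,dy.$$

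## 3. Proof of Theorem 1

### 3.1 Regeneration

**Lemma 3.** $\mathbb ER<\infty$. If $\mathbb EB^2<\infty$, then also $\sup_t\mathbb EV_t<\infty$.

*Proof.* For an integer $b\ge1$, give each arriving customer the reduced service time
$$B'=\min\{B,\ (Y+B-b)^+\}.$$
As $b\to\infty$, dominated convergence gives $\mathbb EB'\to\mathbb EB\,\mathbb P(Y=\infty)$. By (A4) we can fix $b$ with $\rho=\lambda_{\max}\mathbb EB'<1$.

A joining customer changes $D$ to $\max(D,V+B)$, where $V\le\min(D,Y)$. So $(D-b)^+$ jumps by at most $B'$. Between arrivals it decreases at unit speed until it reaches zero. Therefore
$$(D_t-b)^+\le U_t,$$
where $U$ is the workload of a single server that receives all arrivals, with service times $B'$. Adding independent arrivals only increases $U$, so we may take its arrival rate to be $\lambda_{\max}$.

Now (T1) gives the second assertion, and it gives $\mathbb P(D_j\le b)\ge1-\rho$ for every integer $j\ge0$. If $D_j\le b$ and nobody arrives in $(j,j+b]$, then $D_{j+b}=0$. Thus
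$$\mathbb P(D_{j+b}=0)\ge(1-\rho)e^{-b\lambda_{\max}}.$$
The integer zeros of $D$ form a renewal process, so
$$1/\mathbb ER=\lim_{m\to\infty}\frac1m\sum_{j=1}^m\mathbb P(D_j=0)>0.\qquad\blacksquare$$

By (T2), $\mathbb EC=\mathbb E\Lambda_R\le\lambda_{\max}\mathbb ER<\infty$. Also $\mathbb EC>0$, because the first arrival joins. Define a finite measure $\pi$ by
$$\pi(g)=\frac1{\mathbb EC}\,\mathbb E\int_0^Rg(X_t)\,dt.$$
In the rest of Section 3, $\int$ without limits means $\int_0^{T_n}$. For every Borel $g\ge0$, almost surely,
$$\frac1n\int g\,dt\to\pi(g),\qquad \frac1n\int g\,dN\to\pi(gf_0). \tag{4}$$
Indeed, the cycles between integer zeros of $D$ are i.i.d., so the number completed before $T_n$ is asymptotic to $n/\mathbb EC$. Each integral lies between its sum over these cycles and its sum over one more cycle. The strong law gives the limits, and (T2) identifies the second one.

### 3.2 Consistency

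First, **$f_\mu=f_0$ $\pi$-a.e. implies $\mu=\mu_0$.** With positive probability the first period has no arrivals. Since $\bar H_\theta(0)=1$, this forces $\lambda_\alpha=\lambda_{\alpha_0}$ a.e. Next, let $\bar H_{\theta_0}(v)>0$. With positive probability a burst of customers with $Y\ge v$ pushes $V$ above $v$ in the first period. Before time $R$, it then descends at unit speed through every level in $(0,v)$. Hence $\bar H_\theta=\bar H_{\theta_0}$ a.e. on $(0,v)$, and (U1) applies.

Fix $\mu_1\ne\mu_0$. Let $f^+$ and $f^-$ be the supremum and infimum of $f_\mu$ over a neighbourhood $O_1$ of $\mu_1$ in $\Theta$. Almost surely $f_0>0$ at all joining times. By $\log y\le2(\sqrt y-1)$ and (4),
$$\begin{aligned}\sup_{\mu\in O_1}\frac{\ell_n(\mu)-\ell_n(\mu_0)}n&\le\frac2n\int\Big(\sqrt{f^+/f_0}-1\Big)dN+\frac1n\int(f_0-f^-)\,dt\\&\longrightarrow\ \pi\big(2\sqrt{f^+f_0}-f_0-f^-\big)\quad\text{a.s.}\end{aligned}$$
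As $O_1$ shrinks to $\mu_1$, bounded convergence shows that this limit tends to
$$-\pi\big((\sqrt{f_{\mu_1}}-\sqrt{f_0})^2\big)<0.$$
So $\mu_1$ has a neighbourhood that a.s. contains $\hat\mu_n$ for only finitely many $n$. For each $\delta>0$, finitely many such neighbourhoods cover $\{\mu\in\Theta:|\mu-\mu_0|\ge\delta\}$. This proves (a). ∎

### 3.3 Asymptotic normality

Translate the parameter so that $\mu_0=0$. Let $z=\nabla\log f_\mu|_{\mu=0}$ and $J=\pi(zz^\top f_0)$, which is finite by (D). Since $\nabla q(0)=\int_0^Rz\,dM$, the martingale isometry gives $J=I/\mathbb EC$. Apply (4) to $zz^\top f_0$, and to $|z|^2\mathbf 1_{\{|z|>K\}}f_0$ for arbitrarily large $K$. This verifies (T3), so
$$S_n:=n^{-1/2}\int z\,dM\Rightarrow\mathcal N(0,J).$$
It remains to prove that $\sqrt n\,\hat\mu_n=J^{-1}S_n+o_P(1)$.

**Step 1: the expansion.** Define $w_\mu$, $r_\mu$ and $k_\varepsilon$ by
$$w_\mu=\sqrt{f_\mu/f_0}-1=\tfrac12\,\mu\cdot z+r_\mu,\qquad k_\varepsilon=\sup_{|\mu|\le\varepsilon}|\nabla r_\mu|.$$
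We have $r_0=0$, $\nabla r_0=0$ and $f_0|\nabla w_\mu|^2=|\nabla f_\mu|^2/(4f_\mu)$. By (D) and dominated convergence, $\pi(k_\varepsilon^2f_0)\to0$ as $\varepsilon\downarrow0$.

By (a), there are constants $\varepsilon_n\downarrow0$ with $\varepsilon_n\sqrt n\to\infty$ and $\mathbb P(|\hat\mu_n|\le\varepsilon_n)\to1$. Since $k_\varepsilon$ is monotone in $\varepsilon$, (4) gives
$$Q_n:=\frac1n\int k_{\varepsilon_n}^2\,d(N+\Lambda)\to0\quad\text{a.s.}$$

Let $|h|\le\varepsilon_n\sqrt n$, and write $w=w_{h/\sqrt n}$, $r=r_{h/\sqrt n}$ and $Z_n(h)=\int r\,dM$. Substituting $f_{h/\sqrt n}=(1+w)^2f_0$ in (1) gives the identity
$$\begin{aligned}G_n(h)&:=\ell_n(h/\sqrt n)-\ell_n(0)\\&\;=h\cdot S_n+2Z_n(h)-\int w^2\,d\Lambda-2\int\big(w-\log(1+w)\big)\,dN.\end{aligned} \tag{5}$$
Also $\int r^2\,d(N+\Lambda)\le|h|^2Q_n$. So (4) and Cauchy–Schwarz give, a.s. and uniformly in $h$,
$$\int w^2\,d\Lambda=\tfrac14h^\top Jh+o(1)|h|^2,\qquad \int w^2\,dN=\tfrac14h^\top Jh+o(1)|h|^2. \tag{6}$$

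**Step 2: $Z_n$ is negligible.** By dominated convergence, $Z_n$ is $C^1$. Fix $\eta>0$ and apply (3) to $\varphi=\pm(\partial_jr_\mu)/(\eta\sqrt n)$ at $\mu=h/\sqrt n$. On the event $\{Q_n\le\eta^2\}$ we have $\int\varphi^2\,d(N+\Lambda)\le1$, so
$$\mathbb E\big[e^{\pm\partial_jZ_n(h)/\eta};\ Q_n\le\eta^2\big]\le e^{1/2}.$$
Hence $\mathbb E[\,|\nabla Z_n(h)|^p;\ Q_n\le\eta^2]\le c\eta^p$, where $p=d+1$ and $c$ depends only on $d$. Put
$$\Gamma_n=\int_{|y|\le\varepsilon_n\sqrt n}\frac{|\nabla Z_n(y)|^p}{(1+|y|)^p}\,dy.$$
Since $p>d$, Fubini's theorem gives $\mathbb E[\Gamma_n;\ Q_n\le\eta^2]\le c\eta^p$. As $Q_n\to0$ and $\eta$ is arbitrary, $\Gamma_n\to0$ in probability. By (T4), $|Z_n(h)|^p\le c(1+|h|)^{p+1}\Gamma_n$. Thus, uniformly in $h$,
$$Z_n(h)=o_P(1)(1+|h|)^2. \tag{7}$$

**Step 3: the maximizer.** Let $\hat h=\sqrt n\,\hat\mu_n$, and work on the event $\{|\hat\mu_n|\le\varepsilon_n\}$. The last integrand in (5) is nonnegative. By (6) and (7),
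$$0\le G_n(\hat h)\le\hat h\cdot S_n-\tfrac14\hat h^\top J\hat h+o_P(1)(1+|\hat h|)^2.$$
Since $J$ is positive definite, $\hat h=O_P(1)$.

The averages $n^{-1}\sum_{i\le n}|z(X_{T_i})|^2$ have a finite limit, so $\max_{i\le n}|z(X_{T_i})|=o(\sqrt n)$. Also $\max_{i\le n}|r(X_{T_i})|\le|h|\sqrt{Q_n}$. Hence $\max_{i\le n}|w(X_{T_i})|\to0$, uniformly for bounded $h$. The last term of (5) is therefore $-(1+o(1))\int w^2\,dN$, and
$$G_n(h)=h\cdot S_n-\tfrac12h^\top Jh+o_P(1) \tag{8}$$
uniformly on bounded sets. Both $\hat h$ and $h^*=J^{-1}S_n$ are $O_P(1)$. So, with probability tending to one,
$$0\le G_n(\hat h)-G_n(h^*)=-\tfrac12(\hat h-h^*)^\top J(\hat h-h^*)+o_P(1).$$
Thus $\hat h=h^*+o_P(1)\Rightarrow\mathcal N(0,J^{-1})$, and $J^{-1}=\mathbb EC\,I^{-1}$. ∎

## 4. Proof of Corollary 2

(A3) and (A5) give continuity, so Theorem 1(a) applies. For normality, (A2) and (A7)–(A9) make $f_\mu$ positive and $C^1$. By (U2) and (A10), $I=-\mathbb E\nabla^2q(\mu_0)$ is invertible. Only (D) remains. By (A2) and (A3),
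$$|\nabla f_\mu|^2/f_\mu\le c+\lambda_{\max}|\nabla\bar H_\theta|^2/\bar H_\theta.$$

*Suppose $\mathbb EB^2<\infty$.* By (A5) and (A6),
$$|\nabla\bar H_\theta|^2/\bar H_\theta=|\nabla\bar H_\theta|\,|\nabla\log\bar H_\theta|\le c(1+v).$$
The strong law over cycles gives $t^{-1}\int_0^tV_u\,du\to\mathbb E\int_0^RV_u\,du\,/\,\mathbb ER$. This limit is finite by Lemma 3 and Fatou's lemma, so (D) holds.

*Suppose instead that $\|\nabla^2\bar H_\theta(v)\|\le K(v)$ for $|\theta-\theta_0|\le2\varepsilon$, with $\pi(K)<\infty$.* We may take $K\ge\varepsilon^{-2}$. For $|\theta-\theta_0|\le\varepsilon$, move a distance $a=(\bar H_\theta/K)^{1/2}\le\varepsilon$ against the gradient. Taylor's formula gives
$$0\le\bar H_\theta-a|\nabla\bar H_\theta|+Ka^2/2.$$
Hence $|\nabla\bar H_\theta|^2/\bar H_\theta\le9K/4$, a local form of Glaeser's inequality, and (D) holds. ∎

**Remarks.** Condition (D) also holds, for any service law with finite mean, whenever $|\nabla\bar H_\theta|^2/\bar H_\theta$ is bounded near $\theta_0$. This covers the exponential, hyperexponential and Pareto families of [6].

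Condition (U2) holds whenever $\nabla^2q(\mu_0)$ and its expectation can be computed term by term. In that case (T2) gives
$$\mathbb E\nabla^2q(\mu_0)=\mathbb EC\;\pi\big(f_0\nabla^2\log f_\mu-\nabla^2f_\mu\big)\big|_{\mu=\mu_0}=-I.$$

## 5. Complements

### 5.1 None of (U1)–(U3) can be omitted

Each example has $s=1$, $\theta\in[-\frac12,\frac12]$ and $\mu_0=(1,0)$. Each satisfies (A1)–(A10) and the other two conditions.

**Without (U1).** Take $B\equiv1$, $\bar H_\theta(v)=e^{-(1+\theta)v}$ and $\lambda_\alpha=1+\alpha^2$ for $\alpha\in[-2,2]$. There is always a maximizer with $\hat\alpha_n\le0$.

In the next two examples, $\lambda_\alpha\equiv\alpha\in[\frac12,2]$.

**Without (U2).** Take $B\equiv1$ and a smooth, nonzero $\chi\ge0$ with compact support in $(0,1)$. Define a smooth function $\phi$ recursively by $\phi=0$ on $[0,1]$ and
$$\phi(v+1)-\phi(v)=g(v):=e^v\big(\chi(v)+\phi'(v)\big).$$
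Set
$$\log\bar H_\theta(v)=-(1+\theta)v+\int_0^v\frac{\theta^2g'(x)}{2(1+\theta^2g'(x)^2)}\,dx.$$
The integrand is bounded in absolute value by $1/8$, and its $\theta$-derivative by $1$. So $\bar H_\theta$ is a survival function with $\bar H_\theta(v)\le e^{-3v/8}$ and $|\partial_\theta\log\bar H_\theta|\le2v$. This gives (A1)–(A9). Condition (U1) holds because $g$ vanishes near $0$.

At $\theta=0$, the first two derivatives of $\log\bar H_\theta(v)$ are $-v$ and $g(v)$. The process $\phi(V_t)$ starts and ends the cycle at $0$, so $\int_0^Rg(V_{t-})\,dN_t=\int_0^R\phi'(V_t)\,dt$. Therefore
$$\begin{aligned}-\partial_\theta^2q(\mu_0)&=\int_0^Re^{-V_t}\big(V_t^2+g(V_t)\big)\,dt-\int_0^Rg(V_{t-})\,dN_t\\&=\int_0^R\big(V_t^2e^{-V_t}+\chi(V_t)\big)\,dt.\end{aligned}$$
Its mean is finite and exceeds $I_{\theta\theta}$ by $\mathbb E\int_0^R\chi(V_t)\,dt>0$. The other entries of $-\mathbb E\nabla^2q(\mu_0)$ agree with those of $I$. The matrix $I$ is positive definite because $z=(1,-v)$. So (A10) holds, but the covariance $\mathbb EC\,I^{-1}$ given by Theorem 1 differs from the one in (2).

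**Without (U3).** Let $\mathbb P(B>x)=x^{-6/5}$ for $x\ge1$. Choose a smooth $\psi$ with $\psi=0$ on $(-\infty,0]$, $0\le\psi'\le1$ and $\psi(x)\ge x-1$. Put
$$\bar H^\circ_\theta(v)=\frac{e^{-(1+\theta)(v\wedge1)}}{1+v},\qquad \bar H_\theta(v)=\begin{cases}\bar H^\circ_\theta(v)\,e^{-\psi(\theta v-\theta^{-1/2})},&\theta>0,\\ \bar H^\circ_\theta(v),&\theta\le0.\end{cases}$$
These survival functions differ only when $\theta>0$ and $v>\theta^{-3/2}$. Hence, for each $v$, $\bar H_\theta(v)$ is smooth in $\theta$ and equals $\bar H^\circ_\theta(v)$ near $\theta=0$. Moreover $|\partial_\theta\log\bar H_\theta|\le3v$ and $|\partial_\theta\bar H_\theta|\le3$. At $\mu_0$ we have $z=(1,-(v\wedge1))$, and the second derivatives of $f_\mu$ and $\log f_\mu$ are bounded. Thus (A1)–(A10), (U1) and (U2) hold.

Let $\ell_n^\circ$ be the log-likelihood of the family $\bar H^\circ$. That family satisfies Theorem 1(b) and has the same true law. By (8),
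$$\sup_\mu\ell_n^\circ(\mu)=\ell_n(\mu_0)+O_P(1). \tag{9}$$

For $x\ge1$, a cycle has a first customer with $B>2x$ with probability at least $cx^{-6/5}$. Since $\int_x^{2x}\bar H_0(v)\,dv\ge c$, the next joining customer then waits at least $x$ with probability bounded below. Take $x=n^{4/5}$, so that $nx^{-6/5}\to\infty$. With probability tending to one, one of the first $n$ joining customers waits at least $n^{4/5}$.

On that event, uniformly in $\alpha$ and in $1\le\sqrt n\,\theta\le2$,
$$\ell_n(\mu)-\ell_n^\circ(\mu)\le-\psi(n^{3/10}-n^{1/4})+2T_n\theta^{3/2}\le-n^{3/10}+O_P(n^{1/4}).$$
Together with (9), this gives $\mathbb P(1\le\sqrt n\,\hat\theta_n\le2)\to0$. So there is no nondegenerate normal limit.

### 5.2 The exact stability condition

Section 5.2 of [6] conjectures that the bound $1$ in (A4) can be replaced by $s$. We prove this, with the mean rate $\bar\lambda=\int_0^1\lambda_{\alpha_0}(t)\,dt$ in place of $\lambda_{\max}$. Earlier stability results cover one server [3, 5], integrable patience [13], and balking based on queue length [15]. The work-balance method is in the spirit of [12].

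**Proposition 4.** Under (A2), $\mathbb ER<\infty$ if and only if $\bar\lambda\,\mathbb EB\,\mathbb P(Y=\infty)<s$. Theorem 1 holds with this condition in place of (A4).

*Proof.* Suppose $\mathbb ER<\infty$. Customers with $Y=\infty$ always join. By Wald's identity, their work in one cycle has mean $\bar\lambda\,\mathbb EB\,\mathbb P(Y=\infty)\,\mathbb ER$. The work done in the cycle is strictly less than $sR$, since the cycle starts idle. This proves necessity.

For sufficiency, choose an integer $a$ with $\sigma:=\bar\lambda\,\mathbb EB\,\mathbb P(Y>a)<s$. For an integer $m\ge1$, put $u=m^{-1}\int_0^m\mathbb P(V_t\le a)\,dt$. All servers work while $V>a$, and every joining customer has $Y>a$ or finds $V\le a$. Comparing the mean work done with the mean work admitted by time $m$ gives
$$s(1-u)\le\sigma+\lambda_{\max}\mathbb EB\;u,\qquad\text{so}\qquad u\ge2\delta:=\frac{s-\sigma}{s+\lambda_{\max}\mathbb EB}.$$

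Choose an integer $b$ with $\bar\lambda\,\mathbb E[B;B>b]\le\delta$. Suppose $V_t\le a$ and $D_t>a+b$. Every customer present at time $t$ starts service by time $t+a$. So the last of them to leave has $B>b$ and is in service at time $t+a$. Each such customer accounts for a set of times $t$ of measure at most $B$. These times therefore have mean total measure at most $\delta m$ in $[0,m]$, and
$$\int_0^m\mathbb P(D_t\le a+b)\,dt\ge\delta m.$$

Let $L=a+b+1$ and $t\in[j,j+1)$. If $D_t\le a+b$ and nobody arrives in $(t,j+L]$, then $D_{j+L}=0$. Hence
$$\sum_{j=0}^{m-1}\mathbb P(D_{j+L}=0)\ge e^{-L\bar\lambda}\delta m,$$
and the elementary renewal theorem gives $\mathbb ER<\infty$. The proof of Theorem 1 used (A4) only to obtain this. ∎

### 5.3 Other delay announcements

Section 6 of [6] replaces $V$ by a general announcement $\Delta$. Our proof applies verbatim to any $\Delta$ determined by the history of the current cycle. One replaces (A4) and (U1) by the facts they were used for: $\mathbb ER<\infty$, $\mathbb EC>0$, and $\pi(f_\mu\ne f_0)>0$ for $\mu\ne\mu_0$. Theorem 1 then holds without assumption (A11) of [6].

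These facts must be checked for the announcement at hand. For example, $\Delta\equiv0$ satisfies (A11)(a), but its likelihood does not depend on $\theta$ and its queue can be overloaded.

## References

1. P. K. Andersen, Ø. Borgan, R. D. Gill, N. Keiding, *Statistical Models Based on Counting Processes*, Springer, 1993.
2. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
3. F. Baccelli, P. Boyer, G. Hébuterne, Single-server queues with impatient customers, *Adv. Appl. Probab.* 16 (1984), 887–905.
4. B. Bercu, A. Touati, Exponential inequalities for self-normalized martingales with applications, *Ann. Appl. Probab.* 18 (2008), 1848–1869.
5. S. A. Bodas, R. Jacobovic, Useful stochastic bounds in time-varying queues with service and patience times having general joint distribution, arXiv:2406.12745.
6. S. A. Bodas, M. Mandjes, L. Ravner, Statistical inference for a service system with non-stationary arrivals and unobserved balking, arXiv:2311.16884.
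7. P. Brémaud, *Point Processes and Queues: Martingale Dynamics*, Springer, 1981.
8. S. Clinet, N. Yoshida, Statistical inference for ergodic point processes and application to limit order book, *Stochastic Process. Appl.* 127 (2017), 1800–1839.
9. L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
10. Y. Inoue, L. Ravner, M. Mandjes, Estimating customer impatience in a service system with unobserved balking, *Stochastic Systems* 13 (2023), 181–210.
11. L. Le Cam, On the assumptions used to prove asymptotic normality of maximum likelihood estimates, *Ann. Math. Statist.* 41 (1970), 802–828.
12. E. Morozov, R. Delgado, Stability analysis of regenerative queues, preprint, 2008.
13. P. Moyal, Coupling in the queue with impatience: case of several servers, arXiv:1711.02931.
14. Y. Ogata, The asymptotic behaviour of maximum likelihood estimators for stationary point processes, *Ann. Inst. Statist. Math.* 30 (1978), 243–261.
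15. A. Tkachenko, Multichannel queuing systems with balking and regenerative input flow, HSE Working Paper BRP 14/STI/2013.
16. A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
17. A. Wald, Note on the consistency of the maximum likelihood estimate, *Ann. Math. Statist.* 20 (1949), 595–601.
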